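\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\title[Fujita's Conjecture for Quasi-Elliptic Surfaces]
{A Short Proof of Fujita's Conjecture for Quasi-Elliptic Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary 14C20, Secondary 14G17}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand\cE{{\mathcal{E}}}
\newcommand\cG{{\mathcal{G}}}
\newcommand\cI{{\mathcal{I}}}
\newcommand\cO{{\mathcal{O}}}
\newcommand\cV{{\mathcal{V}}}
\newcommand\bP{{\mathbb P}}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Chen's theorem that, for an ample
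divisor $A$ on a quasi-elliptic surface $X$, the divisor $K_X+tA$ is base point
free if $t\geq 3$ and very ample if $t\geq 4$. One computation covers both
assertions in both characteristics. It shows more generally that $|K_X+tA|$
separates every finite subscheme of length at most $t-2$.
\end{abstract}

\maketitle

\section{Introduction}

Adding a large multiple of an ample divisor to the canonical divisor produces a
very ample divisor. Fujita \cite{Fuj} predicted that the required multiple is
controlled by the dimension alone.

\begin{conj}[Fujita]
If $A$ is an ample divisor on an $n$-dimensional smooth projective variety $X$,
then $K_X+tA$ is base point free for $t\geq n+1$ and very ample for
$t\geq n+2$.
\end{conj}

For complex surfaces this is a consequence of Reider's theorem \cite{Rei}.
Shepherd-Barron \cite{SB} carried Reider's method over to characteristic $p>0$
and obtained the conjecture for all surfaces outside two classes: surfaces of
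general type and quasi-elliptic surfaces. The first class contains
counterexamples, found by Gu, Zhang and Zhang \cite{GZZ}. For the second, Di
Cerbo and Fanelli \cite{DCF} proved weaker bounds, and the conjectured ones are
due to Chen \cite{Che}. Later, Zhang \cite{Zha} gave a Reider-type criterion on
quasi-elliptic surfaces, whose inequalities alone do not exclude all cases for
$3A$ and $4A$.

This note gives a simpler proof of Chen's theorem, in a slightly stronger form.

\begin{thm}[=Theorem~\ref{main}]
Let $A$ be an ample divisor on a quasi-elliptic surface $X$, and let $t\geq 3$
be an integer. Then the restriction map
\[H^0(X,\cO_X(K_X+tA))\to H^0(Z,\cO_Z(K_X+tA))\]
is surjective for every finite subscheme $Z\subset X$ of length at most $t-2$.
In particular,
\begin{enumerate}
\item $K_X+tA$ is base point free if $t\geq 3$; and
\item $K_X+tA$ is very ample if $t\geq 4$.
\end{enumerate}
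\end{thm}

The proof in \cite{Che} blows up $X$, passes to a purely inseparable cover, and
bounds the anticanonical degree of curves on that cover. It then eliminates the
numerical possibilities in fifteen steps, separately for the two assertions and
for $p=2,3$. The proof below has no blow-up, no covering surface and no list of
cases. Apart from standard properties of sheaves on surfaces, it uses only
Riemann--Roch, Serre duality and the Hodge index theorem.

The framework is still that of Reider and Shepherd-Barron. A subscheme that is
not separated gives a rank-two bundle. The first unstable Frobenius pull-back of
this bundle gives a line subsheaf $\cO_X(M)\subset\Omega_X$, and this forces
$M.F\leq 4$ on a fiber $F$. These ingredients are known, and we include their
proofs. In particular, the bound $M.F\leq 4$ is obtained in
\cite[Section~4]{Zha} by means of the inseparable cover. We read it off from the
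differentials at the cusp, an idea used by Langer \cite[Corollary~7.4]{Lan} (see
\cite{Zha} for a correction when $p=2$). The new point is to consider the
divisor $M-4A$. Its self-intersection is bounded below by a sum of two visibly
nonnegative terms. Together with the observation that $A^2$ and $A.F$ cannot
both equal $1$, this gives $M.F>4$ and replaces the whole case analysis. The
argument also avoids a difficulty in \cite{Che} that was pointed out by Zhang;
see Remark~\ref{borderline}.

\section{Preliminaries}

Throughout, $X$ is a smooth projective surface over an algebraically closed
field $k$ of characteristic $p>0$, and $A$ is an ample divisor on $X$. Nothing in
this section is new.

\begin{lem}\label{hodge}
Let $B$ and $F$ be divisors on $X$ with $F^2=0$ and $A.F>0$. Then
\[A^2B^2\leq (A.B)^2 \quad\text{and}\quad (A.F)B^2\leq 2(A.B)(B.F).\]
\end{lem}
\begin{proof}
The first inequality is the Hodge index theorem. The second is the first one
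applied to $(A.F)B-(A.B)F$, which is orthogonal to $A$.
\end{proof}

\begin{defn}
The surface $X$ is \emph{quasi-elliptic} if it has a morphism $f:X\to C$ onto a
smooth curve, with $f_*\cO_X=\cO_C$, whose general fiber $F$ is a rational curve
with an ordinary cusp as its only singularity. We do not assume that $f$ is
relatively minimal.
\end{defn}

The completed local ring of $F$ at the cusp is $k[[\tau^2,\tau^3]]$. Since $F$
has arithmetic genus one and $F^2=0$, adjunction gives $K_X.F=0$.

For a rank-two vector bundle $\cE$ on $X$, put
$\Delta(\cE)=c_1(\cE)^2-4c_2(\cE)$. This number is unchanged when $\cE$ is
twisted by a line bundle. A line subsheaf $\cO_X(N)\subset\cE$ is
\emph{saturated} if the inclusion vanishes only on a finite, possibly empty,
subscheme $W$. Each line in the generic fiber of $\cE$ comes from exactly one
saturated line subsheaf. For such a subsheaf, the Koszul sequence
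\[0\to\cO_X(N)\to\cE\to\cI_W(c_1(\cE)-N)\to 0\]
gives $c_2(\cE)=N.(c_1(\cE)-N)+\len W$. Therefore
\begin{equation}\label{disc}
M^2\geq\Delta(\cE),\qquad\text{where } M=2N-c_1(\cE).
\end{equation}

\begin{defn}
A saturated line subsheaf $\cO_X(N)\subset\cE$ is \emph{destabilizing} if
$A.(2N-c_1(\cE))>0$. If one exists, $\cE$ is called \emph{$A$-unstable}.
\end{defn}

Write $\cE_e$ for the pull-back of $\cE$ by the $e$-th power of the absolute
Frobenius of $X$. Then $c_1(\cE_e)=p^ec_1(\cE)$ and
$\Delta(\cE_e)=p^{2e}\Delta(\cE)$. Part (1) of the next statement is due to
Shepherd-Barron \cite[Theorem~1]{SB}. Part (2) is the usual application of
Cartier descent \cite[Theorem~5.1]{Kat}, which we write out in coordinates.

\begin{prop}\label{frob}
Let $\cE$ be a rank-two vector bundle on $X$ with $\Delta(\cE)>0$.
\begin{enumerate}
\item $\cE_e$ is $A$-unstable for some $e\geq 0$.
\item Suppose that the least such $e$ is positive. If $\cO_X(N)\subset\cE_e$ is
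destabilizing and $M=2N-c_1(\cE_e)$, then there is a nonzero map
$\cO_X(M)\to\Omega_X$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $D=c_1(\cE)$, write $p^e=2m+\epsilon$ with $\epsilon\in\{0,1\}$, and set
$\cV=\cE_e(-mD)$. Since $c_1(\cV)=\epsilon D$, Riemann--Roch gives
$\chi(\cV)=p^{2e}\Delta(\cE)/4+O(1)$, which is positive for large $e$. By Serre
duality, $\cV$ or $\cV^\vee(K_X)\cong\cV(K_X-\epsilon D)$ then has a nonzero
section. So $\cE_e$ contains $\cO_X(mD)$ or $\cO_X((m+\epsilon)D-K_X)$. Let
$\cO_X(N)$ be the saturation of this subsheaf, and let $M=2N-p^eD$. Saturating
adds an effective divisor, so
\[A.M\geq -|A.D|-2|A.K_X|,\]
a bound independent of $e$. On the other hand,
$(A.M)^2\geq A^2M^2\geq p^{2e}\Delta(\cE)$ by Lemma~\ref{hodge} and
\eqref{disc}. Hence $A.M>0$ for large $e$.

(2) Trivialize $\cO_X(N)$ and $\cE_{e-1}$ locally, and give $\cE_e$ the
pulled-back frame. The inclusion $\cO_X(N)\subset\cE_e$ becomes a pair of
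functions $(u,v)$. Consider the form $u\,dv-v\,du$. Rescaling the generator of
$\cO_X(N)$ by a unit $\lambda$ multiplies this form by $\lambda^2$. Changing the
frame of $\cE_{e-1}$ transforms $(u,v)$ by a matrix $T$ whose entries are $p$-th
powers. As $dT=0$, the form is then multiplied by $\det T$. So the local forms
glue to a section of $\Omega_X(-2N)\otimes\det\cE_e=\Omega_X(-M)$.

Suppose that this section is zero. Work in one chart, where we may assume
$v\neq0$. Then $d(u/v)=0$, so $u/v=w^p$ for some $w\in k(X)$. Let
$\cO_X(N')\subset\cE_{e-1}$ be the saturated line subsheaf generically spanned by
$(w,1)$. Its Frobenius pull-back $\cO_X(pN')\to\cE_e$ still vanishes at only
finitely many points, and it agrees generically with $\cO_X(N)$. Thus
$N\sim pN'$. So $\cO_X(N')$ destabilizes $\cE_{e-1}$, contrary to the choice of
$e$.
\end{proof}

The bundle to which this will be applied comes from Serre's construction, as in
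\cite{Rei}.

\begin{lem}\label{serre}
Let $D$ be a divisor and $Z\subset X$ a finite subscheme such that
$H^0(\cO_X(K_X+D))\to H^0(\cO_Z(K_X+D))$ is not surjective. Then there is a
rank-two vector bundle $\cE$ with $\det\cE\cong\cO_X(D)$ and
$c_2(\cE)\leq\len Z$, having a section whose zero set is finite and nonempty.
\end{lem}
\begin{proof}
The map $H^1(\cI_Z(K_X+D))\to H^1(\cO_X(K_X+D))$ is not injective. So its Serre
dual $\Ext^1(\cO_X(D),\cO_X)\to\Ext^1(\cI_Z(D),\cO_X)$ is not surjective. Choose
an extension
\[0\to\cO_X\xrightarrow{\ s\ }\cG\to\cI_Z(D)\to 0\]
outside the image. The sheaf $\cG$ is torsion free, so it embeds in the vector
bundle $\cE=\cG^{\vee\vee}$, and the two agree away from $Z$. Thus
$\det\cE\cong\cO_X(D)$, and the zero scheme $Z'$ of $s\in H^0(\cE)$ is finite.
The Koszul map $\cE\to\cI_{Z'}(D)$ extends $\cG\to\cI_Z(D)$, as can be checked
away from $Z$. Hence $\cI_Z\subset\cI_{Z'}$, and our extension is the pull-back
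of
\[0\to\cO_X\to\cE\to\cI_{Z'}(D)\to0.\]
By its choice, $Z'\neq\emptyset$. Finally, $c_2(\cE)=\len Z'\leq\len Z$.
\end{proof}

\section{Fujita's Conjecture for Quasi-Elliptic Surfaces}

In this section $f:X\to C$ is a quasi-elliptic fibration with general fiber $F$.
The cusps enter the proof through the following two facts.

\begin{prop}\label{cusp}
\leavevmode
\begin{enumerate}
\item If there is a nonzero map $\cO_X(M)\to\Omega_X$, then $M.F\leq 4$.
\item We have $A.F\geq 2$ or $A^2\geq 2$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $\nu:\bP^1\to F\subset X$ be the normalization. The map
$\nu^*\Omega_X\to\Omega_{\bP^1}$ is surjective except over the cusp. There its
cokernel is $k[[\tau]]/(2\tau,3\tau^2)$, which has length $r\leq 2$. Since
$\deg\nu^*\Omega_X=K_X.F=0$, we get an exact sequence
\[0\to\cO_{\bP^1}(2+r)\to\nu^*\Omega_X\to\cO_{\bP^1}(-2-r)\to 0.\]
As $F$ is general, $\nu^*\cO_X(M)$ has a nonzero map to the middle term, hence to
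one of the outer terms. So $M.F\leq 2+r\leq 4$.

(2) Suppose that $A.F=1$. Since $A$ is ample, every fiber of $f$ is then reduced
and irreducible. The generic fiber has arithmetic genus one, so the restriction
of $\cO_X(A)$ to it has a nonzero section by Riemann--Roch. Therefore
$A\sim S+V$, where $S$ is a curve with $S.F=1$ and $V$ is supported in fibers.
Because the fibers are integral, $V\equiv bF$ for some integer $b$.

The singular points of the fibers form a closed subset of $X$ that dominates
$C$. This subset contains a curve $\Gamma$ with $F.\Gamma>0$. The curve $S$ has
intersection number one with each fiber, so it passes through no singular point
of a fiber. Thus $S.\Gamma=0$, and $0<A.\Gamma=b\,(F.\Gamma)$. It follows that
$b\geq1$ and $A^2=A.S+b\geq 2$.
\end{proof}

\begin{thm}\label{main}
Let $A$ be an ample divisor on a quasi-elliptic surface $X$, and let $t\geq 3$
be an integer. Then the restriction map
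\[H^0(X,\cO_X(K_X+tA))\to H^0(Z,\cO_Z(K_X+tA))\]
is surjective for every finite subscheme $Z\subset X$ of length at most $t-2$.
In particular,
\begin{enumerate}
\item $K_X+tA$ is base point free if $t\geq 3$; and
\item $K_X+tA$ is very ample if $t\geq 4$.
\end{enumerate}
\end{thm}

\begin{proof}
Assertions (1) and (2) follow from surjectivity for subschemes of length one and
two; see \cite[Proposition~II.7.3]{Har}. Suppose that surjectivity fails for some
$Z$ of length at most $t-2$, and put $a=A^2$.

\medskip\noindent
(Step 1) (The destabilizing subsheaf.)
Let $\cE$ be the bundle given by Lemma~\ref{serre} for $D=tA$. Since
$(t-4)^2\geq0$, we have $4(t-2)\leq t^2/2$, and so
\begin{equation}\label{delta}
\Delta(\cE)\geq t^2a-4(t-2)\geq t^2\left(a-\tfrac12\right)>0.
\end{equation}
By Proposition~\ref{frob}(1) there is a least $e\geq0$ such that $\cE_e$ has a
destabilizing subsheaf $\cO_X(N)$. Put $n=p^et$ and $M=2N-nA$.

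The section of $\cE$ pulls back to a section of $\cE_e$ with the same zero set.
This gives an exact sequence
\[0\to\cO_X\to\cE_e\to\cI_{Z_e}(nA)\to0\]
with $Z_e$ finite and nonempty. Since $2A.N>na>0$, the subsheaf $\cO_X(N)$ is not
contained in $\cO_X$, so it has a nonzero map to $\cI_{Z_e}(nA)$. Thus $nA-N$ is
linearly equivalent to an effective divisor $E$ containing $Z_e$. In particular
$A.E\geq1$. From $M\sim nA-2E$, \eqref{disc} and \eqref{delta} we obtain
\begin{equation}\label{bounds}
0<A.M\leq na-2 \qquad\text{and}\qquad
M^2\geq p^{2e}\Delta(\cE)\geq n^2\left(a-\tfrac12\right).
\end{equation}

\medskip\noindent
(Step 2) (The exponent $e$ is positive.)
If $e=0$, then $n=t$, and Lemma~\ref{hodge}, \eqref{delta} and \eqref{bounds} give
\[a(t^2a-4t+8)\leq aM^2\leq(A.M)^2\leq(ta-2)^2.\]
This says $8a\leq4$, which is false. So $e\geq1$ and $n\geq6$. By
Propositions~\ref{frob}(2) and~\ref{cusp}(1),
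\begin{equation}\label{four}
M.F\leq4.
\end{equation}

\medskip\noindent
(Step 3) (The divisor $B=M-4A$.)
We have $(A.M)^2\geq aM^2\geq n^2a^2/2\geq18a^2$. As $A.M$ is positive, it follows
that $A.M>4a$, that is, $A.B>0$. Next, \eqref{bounds} gives
\begin{align*}
B^2=M^2-8A.M+16a
&\geq n^2\left(a-\tfrac12\right)-8(na-2)+16a\\
&=(a-1)(n-4)^2+\tfrac12(n-8)^2.
\end{align*}
So $B^2\geq0$, and $B^2>0$ if $a\geq2$. By the second inequality of
Lemma~\ref{hodge}, we get $B.F\geq0$, and $B.F>0$ if $a\geq2$. But $a\geq2$ or
$A.F\geq2$ by Proposition~\ref{cusp}(2). Either way,
\[M.F=B.F+4A.F>4,\]
contradicting \eqref{four}.
\end{proof}

\begin{rmk}\label{borderline}
The lower bound for $B^2$ in Step 3 is positive unless $a=1$ and $n=8$. So
Proposition~\ref{cusp}(2) is needed only when $p=2$, $t=4$, $A^2=A.F=1$ and
$M.F=4$. The value $M.F=4$ does not appear in \cite[Proposition~3.1]{Che}, which
gives $M.F=2$ for $p=2$. Zhang \cite[Introduction and Section~4]{Zha} observed
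that the fibers of the inseparable cover used there may be non-reduced, and his
corrected list does include $M.F=4$. The proof above covers this case and uses no
result of \cite{Che}, \cite{DCF} or \cite{Zha}.
\end{rmk}

\begin{thebibliography}{GZZ22}

\bibitem[Che21]{Che}
Y.-A. Chen, \emph{Fujita's conjecture for quasi-elliptic surfaces},
Math. Nachr. \textbf{294} (2021), no.~11, 2096--2104; arXiv:1907.09046.

\bibitem[DCF15]{DCF}
G. Di Cerbo and A. Fanelli, \emph{Effective Matsusaka's theorem for surfaces in
characteristic $p$}, Algebra Number Theory \textbf{9} (2015), no.~6, 1453--1475.

\bibitem[Fuj87]{Fuj}
T. Fujita, \emph{On polarized manifolds whose adjoint bundles are not
semipositive}, Algebraic geometry, Sendai, 1985, Adv. Stud. Pure Math., vol.~10,
North-Holland, 1987, pp.~167--178.

\bibitem[GZZ22]{GZZ}
Y. Gu, L. Zhang and Y. Zhang, \emph{Counterexamples to Fujita's conjecture on
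surfaces in positive characteristic}, Adv. Math. \textbf{400} (2022), Paper
No.~108271.

\bibitem[Har77]{Har}
R. Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Mathematics, vol.~52,
Springer, 1977.

\bibitem[Kat70]{Kat}
N. M. Katz, \emph{Nilpotent connections and the monodromy theorem: applications
of a result of Turrittin}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{39}
(1970), 175--232.

\bibitem[Lan16]{Lan}
A. Langer, \emph{The Bogomolov--Miyaoka--Yau inequality for logarithmic surfaces
in positive characteristic}, Duke Math. J. \textbf{165} (2016), no.~14,
2737--2769.

\bibitem[Rei88]{Rei}
I. Reider, \emph{Vector bundles of rank $2$ and linear systems on algebraic
surfaces}, Ann. of Math. (2) \textbf{127} (1988), no.~2, 309--316.

\bibitem[SB91]{SB}
N. I. Shepherd-Barron, \emph{Unstable vector bundles and linear systems on
surfaces in characteristic $p$}, Invent. Math. \textbf{106} (1991), no.~2,
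243--262.

\bibitem[Zha21]{Zha}
Y. Zhang, \emph{The $d$-very ampleness of adjoint line bundles on quasi-elliptic
surfaces}, arXiv:2103.04268.

\end{thebibliography}

\end{document}
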